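\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand\s{\subseteq}
\newcommand\R{\mathbb R}
\newcommand\ch{\textsf{\textup{CH}}}
\newcommand\pfa{\textsf{\textup{PFA}}}
\newcommand\zfc{\textsf{\textup{ZFC}}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Int}{int}

\title{A Dowker manifold from the continuum hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 54G20, 03E50; Secondary 54D15, 54D45, 03E57}

\begin{document}
\begin{abstract}
We show that the continuum hypothesis alone yields a locally compact Dowker space, and even one that is a smooth manifold.
A locally compact, first countable Dowker space is also obtained from $\mathfrak p=\mathfrak c$.
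In the other direction, the proper forcing axiom implies that every countably tight Dowker space has an uncountable closed discrete subspace.
\end{abstract}
\maketitle

\section{Introduction}
Dowker \cite{Dowker} proved that the product of a normal space with $[0,1]$ is normal precisely when the space is countably paracompact.
The normal spaces that fail this test are called \emph{Dowker spaces}.
Examples in $\zfc$ were given by Rudin \cite{Rudin}, Balogh \cite{Balogh}, Kojman and Shelah \cite{KS} and, very recently, Carvalho and Rodrigues \cite{CR}.
None of these is locally compact or first countable.

\medskip

Additional axioms give better-behaved examples.
Juh\'asz, Kunen and Rudin \cite{JKR} built a first countable Dowker space from the continuum hypothesis ($\ch$), and Bell \cite{Bell} built one from $\mathfrak p=\mathfrak c$.
Dowker spaces of size $\aleph_1$ were later derived from various consequences of $\ch$: a Luzin set \cite{TodPart}, the stick principle or $\diamondsuit(\mathfrak b)$ \cite{RST}, and $\operatorname{add}(\mathcal M)=\aleph_1$ \cite{CR}.
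Local compactness is not among the conclusions of these results.
The locally compact examples known to us rest on more than cardinal arithmetic and Martin's axiom, typically on a form of $\clubsuit$ or $\diamondsuit$; see \cite{deCaux,Weiss,Good} and the survey \cite{Sz}.
To the best of our knowledge, it has been open since \cite{JKR} whether $\ch$ provides a locally compact Dowker space.

There is a real obstacle here.
By work of Eisworth and Nyikos \cite{EN}, the P-ideal dichotomy implies that a locally compact space of countable extent, in which countable sets have Lindel\"of closure, is a countable union of $\omega$-bounded subspaces.
Such a space is never Dowker.
As the dichotomy is compatible with $\ch$ \cite{AT,TodPID}, the usual constructions on $\omega_1$, in which cofinally many initial segments are clopen, cannot be made locally compact using $\ch$.
Our first main result gets around this obstacle.

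\begin{mainthm}\label{thma}
If $\mathfrak p=\mathfrak c$ (in particular, under $\ch$ or Martin's axiom), then there is a Dowker space that is locally compact, locally countable, first countable, separable and submetrizable.
Under $\ch$, it may be taken to be hereditarily separable.
\end{mainthm}

Like the examples of \cite{JKR}, the space refines the topology of a Luzin set and is split into countably many levels.
The new ingredient concerns normality.
Rather than making initial segments clopen, we give a small clopen neighborhood only to those small closed sets that have already lost any chance of acquiring further limit points, and we choose this neighborhood generically.
An argument with a chain of length $\omega$ then shows that every large subset of a level contains a countable set that escapes all of these neighborhoods.
This argument takes the place of guessing.

The method is flexible enough to produce a space that is locally Euclidean.

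\begin{mainthm}\label{thmb}
$\ch$ implies that there is a separable, connected, smooth $4$-manifold of countable extent that is a Dowker space.
\end{mainthm}

We enlarge a manifold by attaching rays one at a time, as did Rudin and Zenor \cite{RZ} for their perfectly normal manifold; see \cite{KZ} for a smooth version and \cite{Nyikos} for background.
The extra difficulty is that the protected neighborhoods must not cut off later rays from the points they have to visit. A measure estimate takes care of this.

Countable extent in the $\ch$ examples cannot be had in $\zfc$, nor from Martin's axiom:

\begin{mainthm}\label{thmc}
$\pfa$ implies that every normal, countably tight space of countable extent is countably paracompact.
\end{mainthm}

We do not settle whether $\zfc$ proves the existence of a locally compact, or of a first countable, Dowker space.

\subsection{Organization of this paper}
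Section~\ref{sec2} collects the facts on normality and on Luzin sets that both constructions use, together with a separation lemma.

Section~\ref{sec3} contains the proof of Theorem~\ref{thma}.

Section~\ref{sec4} adapts the method to manifolds and proves Theorem~\ref{thmb}.

The Appendix, which can be read right after Section~\ref{sec2}, proves Theorem~\ref{thmc}.

\section{Luzin sets and generic separators}\label{sec2}
All spaces are Hausdorff. A space has \emph{countable extent} iff all of its closed discrete subspaces are countable.

\begin{fact}[Dowker, \cite{Dowker}]\label{dowker}
A normal space $X$ is a Dowker space iff it has an increasing open cover $\langle X^n\mid n<\omega\rangle$ such that $X$ is not the union of countably many closed sets, each contained in some $X^n$.
\end{fact}

\begin{fact}[cf.~{\cite[\S1.5]{Eng}}]\label{shoelace}
Two disjoint closed sets $F_0,F_1$ have disjoint neighborhoods, provided that the space is covered by countably many open sets, the closure of each of which misses $F_0$ or misses $F_1$.
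\end{fact}

By a \emph{basic set} we mean a cylinder $\{x\mid t\s x\}$, $t\in{}^{<\omega}2$, when working in ${}^\omega2$, and a nonempty bounded open interval with rational endpoints when working in $\R$.
The letters $W$ and $J$, with or without decorations, always stand for basic sets.

\begin{defn} Let $\kappa$ be a regular uncountable cardinal, and let $r$ be an injection from $\kappa$ to ${}^\omega2$ or to $\R$.
\begin{itemize}
\item $r$ is \emph{Luzin} iff the preimage of every nowhere dense set has size $<\kappa$;
\item $S\s\kappa$ is \emph{heavy in $W$} iff $|S\cap r^{-1}[W']|=\kappa$ for every $W'\s W$.
\end{itemize}
\end{defn}

\begin{lemma}\label{heavy} Suppose that $r$ is Luzin and $S\s\kappa$.
Then for all but fewer than $\kappa$ many $\alpha\in S$, $r(\alpha)$ belongs to a basic set in which $S$ is heavy.
\end{lemma}
\begin{proof} Call $W$ light iff $|S\cap r^{-1}[W]|<\kappa$.
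The basic sets that are light, together with those in which $S$ is heavy, have a dense open union.
Fewer than $\kappa$ many elements of $S$ are sent outside this union, and fewer than $\kappa$ many are sent into a light set.
\end{proof}

\begin{fact}[see \cite{Bell,Blass}]\label{bell}
For every $\sigma$-centered poset and every family of fewer than $\mathfrak p$ dense sets, some filter meets them all.
If $\mathfrak p=\mathfrak c$, then $\mathfrak c$ is regular, $\mathfrak c^{<\mathfrak c}=\mathfrak c$, and no basic set is covered by fewer than $\mathfrak c$ nowhere dense sets.
\end{fact}

Consequently, if $\mathfrak p=\mathfrak c$, then for every sequence $\langle W_\alpha\mid\alpha<\mathfrak c\rangle$ there is a Luzin injection $r$ with $r(\alpha)\in W_\alpha$ for all $\alpha$.
Just enumerate the closed nowhere dense sets, and have $r(\alpha)$ avoid $r[\alpha]$ and the first $\alpha$ of them.

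Recall that in a locally compact, locally countable space, compact sets are countable and each point has a countable local base of compact open sets.

\begin{lemma}\label{separator} Suppose:
\begin{enumerate}
\item $Z$ is a locally compact, locally countable space of size $<\mathfrak p$, and $r:Z\rightarrow{}^\omega2$ is a continuous injection;
\item $F_0,F_1$ are disjoint closed subsets of $Z$;
\item $\mathcal D$ is a family of fewer than $\mathfrak p$ pairs $(A,W)$ such that $A\s Z\setminus F_0$ and $r[A]$ is dense in $W$.
\end{enumerate}
Then there is a clopen set $U$ with $F_0\s U\s Z\setminus F_1$ such that $r[A\setminus U]$ is dense in $W$ for every $(A,W)\in\mathcal D$.
\end{lemma}
\begin{proof} Consider all pairs $(V_0,V_1)$ of disjoint compact open sets with $V_0\cap F_1=V_1\cap F_0=\emptyset$, where a pair is extended by enlarging both sets.
For each pair, some clopen subset of ${}^\omega2$ contains $r[V_0]$ and misses $r[V_1]$.
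Finitely many pairs that share such a clopen set have a common extension, so the poset is $\sigma$-centered.

For each $z\in Z$, the pairs with $z\in V_0\cup V_1$ are dense, since $z$ lies outside one of $F_0,F_1$.
For $(A,W)\in\mathcal D$ and $W'\s W$, the pairs for which $V_1$ meets $A\cap r^{-1}[W']$ are dense as well.
Indeed, $r[V_0]$ is countable and compact, hence nowhere dense, so there is an $a\in A\cap r^{-1}[W']\setminus V_0$, and we may add to $V_1$ a compact open neighborhood of $a$ that misses $V_0\cup F_0$.

Take a filter meeting all of these dense sets, and let $U$ be the union of its first coordinates. The complement of $U$ is the union of its second coordinates.
\end{proof}

\section{Theorem~A}\label{sec3}
\begin{theorem} Suppose that $\mathfrak p=\mathfrak c$.
Then there is a separable, locally compact, locally countable Dowker space of size $\mathfrak c$ that admits a continuous injection into ${}^\omega2$.
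If $\mathfrak c=\aleph_1$, then it may be taken to be hereditarily separable.
\end{theorem}
\begin{proof} The underlying set will be $\kappa:=\mathfrak c$.
Given a map $\ell:\kappa\rightarrow\omega$, write $X^n:=\{\alpha<\kappa\mid\ell(\alpha)\le n\}$, and call a set \emph{low} iff it is contained in some $X^n$.
Using Fact~\ref{bell} and bookkeeping, fix such a map $\ell$, a Luzin injection $r:\kappa\rightarrow{}^\omega2$, and a sequence $\langle(\mathcal A_\alpha,C_\alpha)\mid\omega\le\alpha<\kappa\rangle$ such that:
\begin{itemize}
\item $\omega\s X^0$, and $r[\omega]$ is dense in ${}^\omega2$;
\item $\mathcal A_\alpha$ is a countable family of countable low subsets of $\alpha$, with $\omega\in\mathcal A_\alpha$;
\item for all countable low sets $A,A'$, all $n<\omega$ and all $W$, there are cofinally many $\alpha$ with $A,A'\in\mathcal A_\alpha$, $\ell(\alpha)=n$ and $r(\alpha)\in W$;
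\item if $\kappa=\aleph_1$, then each countable low set is in $\mathcal A_\alpha$ for a tail of $\alpha$;
\item $C_\alpha\s\alpha$, and each bounded subset of $\kappa$ is $C_\alpha$ for some $\alpha$.
\end{itemize}
We shall say that $A\s\kappa$ is \emph{dense in $W$} iff $r[A]$ is.

By recursion on $\alpha\in[\omega,\kappa]$, we define a topology $\tau_\alpha$ on $\alpha$ and two families $\mathcal O_\alpha,\mathcal P_\alpha$ such that:
\begin{enumerate}
\item $\tau_\alpha$ is locally compact and locally countable, $r\restriction\alpha$ is continuous, and each $X^n\cap\alpha$ is open;
\item $(\beta,\tau_\beta)$ is an open subspace of $(\alpha,\tau_\alpha)$ whenever $\omega\le\beta<\alpha$;
\item $\mathcal O_\alpha$ is a family of $\tau_\alpha$-clopen sets that is closed under finite unions, and $\mathcal P_\alpha$ is a family of countable low subsets of $\alpha$;
\item $\mathcal O_\alpha$ and $\mathcal P_\alpha$ have size at most $|\alpha|$, and they increase continuously with $\alpha$.
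\end{enumerate}
A set $A$ is \emph{$\alpha$-dense in $W$} iff $A\setminus U$ is dense in $W$ for every $U\in\mathcal O_\alpha$.
It is \emph{$\alpha$-thin} iff it is $\alpha$-dense in no basic set.

Let $\tau_\omega$ be discrete, $\mathcal O_\omega:=\{\emptyset\}$ and $\mathcal P_\omega:=\{\omega\}$.
At a limit stage, take the topology generated by the earlier ones. Requirements (1)--(4) are clearly preserved.
The passage from $\alpha$ to $\alpha+1$ consists of two steps.

\medskip\noindent\textbf{Step 1.}
Put $\mathcal P_{\alpha+1}:=\mathcal P_\alpha\cup\mathcal A_\alpha$ and $\mathcal O_{\alpha+1}:=\mathcal O_\alpha$, with the following amendment in case that $C_\alpha$ is $\tau_\alpha$-closed.
\begin{itemize}
\item[$\blacktriangleright$] If some countable low subset of $C_\alpha$ is not $\alpha$-thin, then add one such subset to $\mathcal P_{\alpha+1}$.
\item[$\blacktriangleright$] Otherwise, apply Lemma~\ref{separator} with $F_0:=C_\alpha$ and $F_1:=\emptyset$ to get a $\tau_\alpha$-clopen set $U_\alpha\supseteq C_\alpha$ such that, for all $A\in\mathcal P_\alpha$, $U\in\mathcal O_\alpha$ and $W$,
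\begin{equation}\label{gen}\tag{$*$}
A\setminus(U\cup C_\alpha)\text{ is dense in }W\implies A\setminus(U\cup U_\alpha)\text{ is dense in }W.
\end{equation}
Then let $\mathcal O_{\alpha+1}:=\mathcal O_\alpha\cup\{U\cup U_\alpha\mid U\in\mathcal O_\alpha\}$.
\end{itemize}

\medskip\noindent\textbf{Step 2.}
Let $\mathcal A$ consist of those $A\in\mathcal A_\alpha$ that are contained in $X^{\ell(\alpha)}$ and are $(\alpha+1)$-dense in some basic set containing $r(\alpha)$.
Fix a countable family $\mathcal V\ni\emptyset$ of compact open subsets of $X^{\ell(\alpha)}\cap\alpha$ that is closed under finite unions and includes a local base at each point of $\bigcup\mathcal A$.
For $j<\omega$, denote $O_j:=\{\beta<\alpha\mid r(\beta)\restriction j=r(\alpha)\restriction j\}$.

Order $\mathcal V\times\mathcal O_{\alpha+1}\times\omega$ by letting $(V',U',j')$ extend $(V,U,j)$ iff
$$V'\supseteq V,\quad U'\supseteq U,\quad j'\ge j\quad\text{and}\quad V'\setminus V\s O_j\setminus U.$$
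This poset is $\sigma$-centered.
For $A\in\mathcal A$, each open set $O_j\setminus U$ meets $A$. So, for every $i<\omega$, the conditions whose first coordinate meets $A\cap O_i$ are dense.
Fix a filter that meets these dense sets and whose second and third coordinates are cofinal in $\mathcal O_{\alpha+1}\times\omega$.
Let $K$ be the union of its first coordinates, and obtain $\tau_{\alpha+1}$ by declaring $\{\{\alpha\}\cup(K\cap O_j)\mid j<\omega\}$ to be a local base at $\alpha$.

For $(V,U,j)$ in the filter, $K\setminus V\s O_j\setminus U$. Hence $K\setminus O_j=V\setminus O_j$ is compact.
In addition, the compact set $r[V]$ omits $r(\alpha)$, so $K\cap O_i$ misses $U$ for all large $i$.
Thus $\{\alpha\}\cup K$ is a countable compact open subset of $X^{\ell(\alpha)}$, and the members of $\mathcal O_{\alpha+1}$ are $\tau_{\alpha+1}$-clopen.
So (1)--(4) hold at $\alpha+1$. Note that $\alpha$ is in the closure of every $A\in\mathcal A$.

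\medskip
This completes the recursion. We now analyze $X:=(\kappa,\tau_\kappa)$.

\begin{claim}\label{persist} Suppose that $\omega\le\gamma<\kappa$ and that $\mathcal B\s\mathcal P_\gamma$ is a countable family with a low union.
Suppose that the following holds for $\alpha=\gamma$:
\begin{itemize}
\item[$(\star)_\alpha$] for all $U\in\mathcal O_\alpha$ and $W'\s W$, there are $A\in\mathcal B$ and $W''\s W'$ such that $A\setminus U$ is dense in $W''$.
\end{itemize}
Then $\bigcup\mathcal B$ is $\kappa$-dense in $W$.
In particular, a member of $\mathcal P_\gamma$ that is $\gamma$-dense in $W$ is $\kappa$-dense in $W$.
\end{claim}
\begin{proof} It suffices to prove $(\star)_\alpha$ by induction on $\alpha\in[\gamma,\kappa]$.
The only nontrivial case is the passage from $\alpha$ to $\alpha+1$ when $U_\alpha$ was defined.
Let $U\in\mathcal O_\alpha$ and $W'\s W$.
The countable low set $T:=C_\alpha\cap\bigcup\mathcal B$ is $\alpha$-thin.
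So there are $W_1\s W'$ and $U'\in\mathcal O_\alpha$ with $U'\supseteq U$ and $T\cap r^{-1}[W_1]\s U'$.
By $(\star)_\alpha$, pick $A\in\mathcal B$ and $W''\s W_1$ such that $A\setminus U'$ is dense in $W''$.
Then $A\setminus(U'\cup C_\alpha)$ is dense in $W''$, and by \eqref{gen}, so is $A\setminus(U\cup U_\alpha)$.
\end{proof}

The next claim is the heart of the construction.

\begin{claim}\label{chain} If a low set $Y$ is heavy in $W$, then some countable subset of $Y$ is $\kappa$-dense in $W$.
\end{claim}
\begin{proof} Let $\gamma_0:=\omega$.
Given $\gamma_j$, choose a countable $A^j\s Y\setminus\gamma_j$ that is dense in $W$, and then $\gamma_{j+1}>\gamma_j$ with $A^j\in\mathcal P_{\gamma_{j+1}}$.
Put $\gamma:=\sup_{j<\omega}\gamma_j$.
Any $U\in\mathcal O_\gamma$ belongs to some $\mathcal O_{\gamma_j}$, and is then a subset of $\gamma_j$, so that $A^j\setminus U=A^j$.
Therefore, Claim~\ref{persist} applies to $\mathcal B:=\{A^j\mid j<\omega\}$.
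\end{proof}

\begin{claim}\label{hit} If $A,A'\s X^n$ are countable and $\kappa$-dense in $W$, then for every $m\ge n$ there are cofinally many $\alpha\in\cl(A)\cap\cl(A')$ with $\ell(\alpha)=m$.
\end{claim}
\begin{proof} By Step~2, any $\alpha$ with $A,A'\in\mathcal A_\alpha$, $\ell(\alpha)=m$ and $r(\alpha)\in W$ will do.
\end{proof}

\begin{claim}\label{small} Every closed set $C$ of size $<\kappa$ is contained in a clopen set of size $<\kappa$.
\end{claim}
\begin{proof} Fix $\alpha$ with $C_\alpha=C$, and note that $C$ is $\tau_\alpha$-closed.
Suppose that the first alternative of Step~1 took place.
Then $\mathcal O_{\alpha+1}=\mathcal O_\alpha$, and some $A\in\mathcal P_{\alpha+1}$ with $A\s C$ is $(\alpha+1)$-dense in a basic set.
By Claims \ref{persist} and \ref{hit}, $\cl(A)$ is cofinal in $\kappa$, contradicting $\cl(A)\s C$.
So $U_\alpha$ was defined, and it is as required.
\end{proof}

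\begin{claim} $X$ is normal.
\end{claim}
\begin{proof} Let $F_0,F_1$ be disjoint closed sets.
For $i<2$, let $\Omega_i$ be the union of all basic sets in which $F_i\cap X^n$ is heavy for some $n$.
By Lemma~\ref{heavy}, $|F_i\setminus r^{-1}[\Omega_i]|<\kappa$.
By Claims \ref{chain} and \ref{hit}, $\Omega_0\cap\Omega_1=\emptyset$.

Call a clopen set \emph{good} iff it misses $F_0$ or $F_1$.
By Lemma~\ref{separator}, each clopen set of size $<\kappa$ is the union of two good sets.
The boundary of $\Omega_0$ is closed and nowhere dense, so by Claim~\ref{small}, its preimage under $r$ is covered by two good sets.
Every other point of $X$ lies in $r^{-1}[W]$ for some $W$ that is contained in $\Omega_0$ or disjoint from it.
For such a $W$, one of the closed sets $F_i\cap r^{-1}[W]$ has size $<\kappa$, and so it is contained in a clopen set $U$ of size $<\kappa$.
As $r^{-1}[W]\setminus U$ is good, three good sets cover $r^{-1}[W]$.
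Now appeal to Fact~\ref{shoelace}.
\end{proof}

By Lemma~\ref{heavy} and Claims \ref{chain} and \ref{hit}, a subset of $X^n$ of size $\kappa$ has a limit point outside $X^n$.
So every closed low set has size $<\kappa$, and countably many of them cannot cover $X$.
By Fact~\ref{dowker}, $X$ is a Dowker space.

By Claim~\ref{persist}, the set $\omega$ is $\kappa$-dense in ${}^\omega2$. By Step~2, then, $\cl(\omega)=X$.

Finally, suppose that $\kappa=\aleph_1$, and let $Y\s X$.
For each pair $(n,W)$ such that $Y\cap X^n$ is heavy in $W$, pick a countable $A_{n,W}\s Y\cap X^n$ that is $\kappa$-dense in $W$.
By Step~2, $\cl(A_{n,W})$ contains all but countably many $\alpha$ with $\ell(\alpha)=n$ and $r(\alpha)\in W$.
So, by Lemma~\ref{heavy}, the closure of the union of the sets $A_{n,W}$ omits only countably many points of $Y$. Hence $Y$ is separable.
\end{proof}

\section{Theorem~B}\label{sec4}
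We shall need the following standard facts.
The first holds because a closed set of dimension at most $1$ cannot separate a connected $4$-manifold \cite[Ch.~IV]{HW}.
The other two come from general position and the tubular neighborhood theorem \cite{Hirsch}.
Below, $D$ denotes the open unit ball of $\R^3$.

\begin{fact}\label{geom} Let $N$ be a second countable smooth $4$-manifold.
\begin{enumerate}
\item If $N$ is connected and $Z\s N$ is closed and covered by countably many smooth arcs, then $N\setminus Z$ is connected.
\item Suppose that $\langle R_j\mid j<\omega\rangle$ is a decreasing sequence of connected open sets, that each compact set meets only finitely many of them, and that $a_j\in R_j$ are distinct points.
Then there is a proper smooth embedding $\rho:[0,\infty)\rightarrow N$ with $\rho(j)=a_j$ and $\rho[[j,j+1]]\s R_j$ for all $j$.
\item Given such a $\rho$ and open sets $G_j\supseteq\rho[[j,j+1]]$, there is a diffeomorphism $\tau$ from $\R^3\times\R$ onto an open subset of $N$ such that $\tau(0,s)=\rho(s)$ for all $s\ge0$, and $\tau[D\times[j,j+1]]\s G_j$ for all $j$.
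\end{enumerate}
\end{fact}

\begin{lemma}\label{finger} Let $L:=\{0\}\times[1,\infty)\s\R^3\times\R$.
There is a diffeomorphism $h:(\R^3\times\R)\setminus L\rightarrow\R^3\times\R$ of the form $h(u,t)=(u,g(u,t))$ such that $g$ is increasing in $t$, and $g(u,t)\rightarrow\infty$ as $(u,t)$ tends to any point of $L$.
\end{lemma}
\begin{proof} Fix a smooth $f:\R\rightarrow[0,\infty)$ whose zero set is $[1,\infty)$, and let
$$g(u,t):=t+\int_0^t\frac{dv}{|u|^2+f(v)}.$$
Then $g$ is smooth off $L$, and $\partial g/\partial t>1$.
As $f$ is smooth and $f(1)=0$, the integral $\int_0^1dv/f(v)$ diverges. This gives the behavior near $L$.
It follows that, for every $u$, $g(u,\cdot)$ maps its domain onto $\R$.
\end{proof}

\subsection{The base manifold}
Let $H:=\R\times(0,\infty)$ and $B:=H\times S^2$, with projections $\pi:B\rightarrow H$ and $\sigma:B\rightarrow S^2$.
A \emph{fiber} is a set of the form $\{q\}\times S^2$ with $q\in H$.
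The squares $[k2^{-n},(k+1)2^{-n}]\times[2^{-n},2^{1-n}]$, for $k,n\in\mathbb Z$, form a locally finite cover $\mathcal Q$ of $H$.
For a basic interval $J$ of length $l$, denote $\hat J:=J\times[0,l)$.

\begin{defn} Let $E$ be any set. Writing $\mu$ for outer area, put
$$\|E\|_Q:=\frac{\mu(\pi[E\cap(Q\times S^2)])}{\mu(Q)}+\frac{\mu(\sigma[E\cap(Q\times S^2)])}{\mu(S^2)}\qquad(Q\in\mathcal Q).$$
\begin{itemize}
\item The \emph{mass} of $E$ is $\|E\|:=\sum_{Q\in\mathcal Q}\|E\|_Q$;
\item $J$ is \emph{$E$-clear} iff $\sum\{\|E\|_Q\mid Q\in\mathcal Q,\ Q\cap\hat J\neq\emptyset\}<1$.
\end{itemize}
\end{defn}

Mass is monotone and countably subadditive, and it depends only on $E\cap B$. Smooth arcs in $B$ have mass $0$.

\begin{lemma}\label{mass}
\begin{enumerate}
\item A compact $K\s B$ of mass $0$ has open neighborhoods of arbitrarily small mass.
\item If $\|E\|<\infty$, then all sufficiently short basic intervals are $E$-clear.
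\item If $J$ is $E$-clear, then some fiber over $\hat J\cap H$ misses $E$, and all such fibers lie in a single connected subset of $((\hat J\cap H)\times S^2)\setminus E$.
\end{enumerate}
\end{lemma}
\begin{proof} (1) Take a decreasing sequence of compact neighborhoods $K_i$ with intersection $K$.
Only finitely many squares contribute to $\|K_0\|$.
For each of these, the two projections of $K_i\cap(Q\times S^2)$ decrease to those of $K\cap(Q\times S^2)$, by compactness. So $\|K_i\|\rightarrow0$.

(2) Any finitely many squares are disjoint from $\hat J$ once $J$ is short enough.

(3) Some square $Q$ is contained in $\hat J$. As $\|E\|_Q<1$, some fiber over $Q$ misses $E$.
Next, summing the second terms shows that there is a $z\in S^2$ for which $(\hat J\cap H)\times\{z\}$ misses $E$.
This set is connected, and it meets every fiber over $\hat J\cap H$.
\end{proof}

\subsection{The construction}
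\begin{theorem} Suppose that $\ch$ holds.
Then there is a smooth $4$-manifold $M$ of countable extent that is a Dowker space and has $B$ as a dense open submanifold.
\end{theorem}
\begin{proof} Fix a Luzin injection $r:\omega_1\rightarrow\R$ and a map $\ell:\omega_1\rightarrow\omega$ such that, for all $n$ and $J$, uncountably many $\alpha$ satisfy $\ell(\alpha)=n$ and $r(\alpha)\in J$.
Let $\langle I_\alpha\mid\alpha<\omega_1\rangle$ be copies of $L$ that are disjoint from $B$ and from each other, and let $p_\alpha$ be the endpoint of $I_\alpha$.
Put
$$M_\alpha:=B\cup\bigcup_{\beta<\alpha}I_\beta,\qquad M:=M_{\omega_1},\qquad M^n:=B\cup\bigcup\{I_\beta\mid\ell(\beta)\le n\}.$$
Extend $\pi$ to $M$ by sending all of $I_\alpha$ to $(r(\alpha),0)$, and denote $O_J:=\pi^{-1}[\hat J]$.
Using $\ch$, fix countable sets $A_\alpha\s M_\alpha$ $(\alpha<\omega_1)$ such that every countable subset of $M$ is $A_\alpha$ for cofinally many $\alpha$.

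By recursion on $\alpha\le\omega_1$, we define a smooth structure on $M_\alpha$ and a family $\mathcal O_\alpha$ such that:
\begin{enumerate}
\item $M_\alpha$ is a smooth $4$-manifold in which $M_0=B$ is dense and each earlier $M_\beta$ is an open submanifold;
\item $\pi\restriction M_\alpha$ is continuous, and each $M^n\cap M_\alpha$ is open;
\item for $\beta<\alpha$, $I_\beta$ is a smooth ray having open neighborhoods of arbitrarily small mass;
\item $\mathcal O_\alpha$ is a family of closed subsets of $M_\alpha$ of finite mass, it is closed under finite unions, and each of its members is contained in the interior of some member;
\item $\mathcal O_\alpha$ increases continuously with $\alpha$, and for $\alpha<\omega_1$, $\mathcal O_\alpha$ is countable and $M_\alpha$ is second countable.
\end{enumerate}

We first set up some terminology.
For $U\in\mathcal O_\alpha$ and a $U$-clear $J$, Lemma~\ref{mass}(3) shows that one component of the open set $O_J\cap M_\alpha\setminus U$ contains all the fibers over $\hat J\cap H$ that miss $U$.
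Denote this component by $R(U,J)$. It is an open set.
By Fact~\ref{geom}(1), computing it in a later $M_\gamma$ and then intersecting with $M_\alpha$ gives the same set (for $\gamma=\omega_1$, note that each path lies in some $M_\beta$ with $\beta<\omega_1$).
So the notation need not mention $\alpha$. Clearly,
\begin{equation}\label{mono}\tag{$\dagger$}
U\s U'\ \ \&\ \ J'\s J\implies R(U',J')\s R(U,J),
\end{equation}
whenever both sides are defined. Let us say that a set $A$ is:
\begin{itemize}
\item \emph{$U$-dense in $J$} iff $A$ meets $R(U,J')$ for every $U$-clear $J'\s J$;
\item \emph{$\alpha$-dense in $J$} iff it is $U$-dense in $J$ for every $U\in\mathcal O_\alpha$;
\item \emph{$\alpha$-thin} iff it is $\alpha$-dense in no basic interval.
\end{itemize}
By \eqref{mono} and Lemma~\ref{mass}(2), $U'$-density implies $U$-density for $U\s U'$.
For the same reason, if $A$ is $\alpha$-thin, then for all $J$ and $U\in\mathcal O_\alpha$ there are $U'\in\mathcal O_\alpha$ with $U'\supseteq U$ and a $U'$-clear $J'\s J$ such that $A\cap R(U',J')=\emptyset$.

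Let $\mathcal O_0:=\{\emptyset\}$, and take unions at limit stages.
Again, the passage from $\alpha$ to $\alpha+1$ has two steps. Until the new ray is attached, we work in $M_\alpha$.

\medskip\noindent\textbf{Step 1.}
Consider the closed set $C_\alpha:=\cl(A_\alpha)\setminus B$.
Unless $C_\alpha\cap M^n$ is $\alpha$-thin for every $n<\omega$, we let $\mathcal O_{\alpha+1}:=\mathcal O_\alpha$.
If it is, then we use the following claim.

\begin{claim}\label{mgen} There are closed sets $U_\alpha^k\s M_\alpha$ $(k<\omega)$ of finite mass, with $C_\alpha\s U^0_\alpha$ and $U_\alpha^k\s\Int(U_\alpha^{k+1})$, satisfying the following.
For all $\beta<\alpha$, $U\in\mathcal O_\alpha$, $k<\omega$ and $J$, if $A_\beta\setminus C_\alpha$ is $U$-dense in $J$, then $A_\beta$ is $(U\cup U_\alpha^k)$-dense in $J$.
\end{claim}
\begin{proof} Write $C_\alpha=\bigcup_{i<\omega}K_i$ with each $K_i$ compact.
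List as $(\beta_i,T_i,J_i)$ the countably many triples $(\beta,U,J)$ with $\beta<\alpha$ and $U\in\mathcal O_\alpha$ such that $A_\beta\setminus C_\alpha$ is $U$-dense in $J$.
We recursively choose open sets $V_i$ and compact sets $\Gamma_i$, with $\Gamma_i$ disjoint from $C_\alpha$. (If there are no triples, let $\Gamma_i:=\emptyset$.)

By~(3), $M_\alpha\setminus B$ has open neighborhoods of arbitrarily small mass.
So we may pick an open $V_i\supseteq K_i$ with compact closure and with $\|V_i\|<2^{-i}$ that misses $\bigcup_{j<i}\Gamma_j$.
The compact set $\pi[\bigcup_{j\le i}\cl(V_j)]$ meets $\R\times\{0\}$ in a countable set.
Hence there is a $T_i$-clear $J'\s J_i$ such that $O_{J'}$ misses $\bigcup_{j\le i}V_j$.
By Fact~\ref{geom}(1), $R(T_i,J')\setminus C_\alpha$ is a connected open set. It contains a point of $A_{\beta_i}$, as well as a whole fiber.
Let $\Gamma_i$ be the union of that fiber and a path in $R(T_i,J')\setminus C_\alpha$ joining it to that point.

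Now $V:=\bigcup_{i<\omega}V_i$ is an open neighborhood of $C_\alpha$ of finite mass that misses every $\Gamma_i$.
As $M_\alpha$ is metrizable, we may choose closed sets $U_\alpha^k\s V$ with $C_\alpha\s U_\alpha^0$ and $U_\alpha^k\s\Int(U_\alpha^{k+1})$.

Suppose that $A_\beta\setminus C_\alpha$ is $U$-dense in $J$, and that $J'\s J$ is $(U\cup U_\alpha^k)$-clear.
Then $(\beta,U,J')=(\beta_i,T_i,J_i)$ for some $i$.
The set $\Gamma_i$ is a connected subset of $O_{J'}\setminus(U\cup U^k_\alpha)$ that contains a fiber.
So it lies in $R(U\cup U_\alpha^k,J')$, and it meets $A_\beta$.
\end{proof}
In this case, let $\mathcal O_{\alpha+1}:=\mathcal O_\alpha\cup\{U\cup U_\alpha^k\mid U\in\mathcal O_\alpha,\ k<\omega\}$.

\medskip\noindent\textbf{Step 2.}
Let $\mathcal A$ consist of those $A_\beta$, $\beta\le\alpha$, that are contained in $M^{\ell(\alpha)}$ and are $(\alpha+1)$-dense in some basic interval containing $r(\alpha)$.
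Fix an increasing cofinal sequence $\langle T_j\mid j<\omega\rangle$ in $\mathcal O_{\alpha+1}$.
Fix a decreasing sequence $\langle J_j\mid j<\omega\rangle$ of basic intervals containing $r(\alpha)$, with lengths tending to $0$, such that $J_j$ is $T_j$-clear.
Put $$R_j:=R(T_j,J_j)\cap M^{\ell(\alpha)}\cap M_\alpha.$$
These nonempty open sets are decreasing by \eqref{mono}, and connected by Fact~\ref{geom}(1).
Since $(r(\alpha),0)\notin\pi[M_\alpha]$, a compact subset of $M_\alpha$ meets only finitely many of them.
Each $A\in\mathcal A$ meets every $R_j$, and hence does so in an infinite set.
So we may pick distinct points $a_j\in R_j$ such that each $A\in\mathcal A$ contains infinitely many of them.

Let $\rho$ be given by Fact~\ref{geom}(2).
By~(3) and Lemma~\ref{mass}(1), the arc $\rho[[j,j+1]]$ has an open neighborhood $G_j\s R_j$ with $\|G_j\|<2^{-j}$: first cover $M_\alpha\setminus B$ by an open set of small mass, and then cover what remains of the arc.
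Let $\tau$ be given by Fact~\ref{geom}(3), and $h$ by Lemma~\ref{finger}.
Form $M_{\alpha+1}$ by gluing $\R^3\times\R$ to $M_\alpha$ along the open embedding $\tau\circ h:(\R^3\times\R)\setminus L\rightarrow M_\alpha$, identifying $L$ with $I_\alpha$.

By Lemma~\ref{finger}, $\rho(s)\rightarrow p_\alpha$ as $s\rightarrow\infty$, and for each $j<\omega$,
$$N_j:=I_\alpha\cup\tau[D\times(j,\infty)]$$
is a connected open set. Furthermore, $N_j\setminus I_\alpha\s R_j$ and $\|N_j\|\le2^{1-j}$.
As each compact subset of $M_\alpha$ misses some $N_j$, the space $M_{\alpha+1}$ is Hausdorff.
As $N_j\s O_{J_j}\cap M^{\ell(\alpha)}\setminus T_j$, the map $\pi$ stays continuous, the sets $M^n\cap M_{\alpha+1}$ are open, and the members of $\mathcal O_{\alpha+1}$ stay closed.
So (1)--(5) hold at $\alpha+1$. We record two further outcomes of this step:
\begin{enumerate}
\item[(a)] $p_\alpha\in\cl(A)$ for every $A\in\mathcal A$;
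\item[(b)] $I_\alpha\s R(U,J)$ whenever $U\in\mathcal O_{\alpha+1}$, $J$ is $U$-clear and $r(\alpha)\in J$.
\end{enumerate}
For (b), note that for a large $j$, $N_j$ is a connected subset of $O_J\setminus U$ that meets $R_j\s R(U,J)$.

\medskip
The recursion is now complete. From here on, closures are taken in $M$.

\begin{claim}\label{mpersist} Suppose that $\gamma<\omega_1$, and that $\mathcal B\s\{A_\beta\mid\beta<\gamma\}$ consists of subsets of $M^n$.
Suppose that the following holds for $\alpha=\gamma$:
\begin{itemize}
\item[$(\star)_\alpha$] for all $U\in\mathcal O_\alpha$ and $J'\s J$, some $A\in\mathcal B$ is $U$-dense in some $J''\s J'$.
\end{itemize}
Then $\bigcup\mathcal B$ is $\omega_1$-dense in $J$.
\end{claim}
\begin{proof} By \eqref{mono} and Lemma~\ref{mass}(2), it suffices to prove $(\star)_\alpha$ by induction on $\alpha\in[\gamma,\omega_1]$.
We only have to deal with a set $U\cup U_\alpha^k$, where $U\in\mathcal O_\alpha$, that was added in Step~1.
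Let $J'\s J$. Since $C_\alpha\cap M^n$ is $\alpha$-thin, there are $U'\in\mathcal O_\alpha$ with $U'\supseteq U$ and a $U'$-clear $J^*\s J'$ such that $C_\alpha\cap M^n\cap R(U',J^*)=\emptyset$.
By $(\star)_\alpha$, some $A\in\mathcal B$ is $U'$-dense in some $J''\s J^*$.
By \eqref{mono}, $A\setminus C_\alpha$ is $U'$-dense in $J''$, too.
So, by Claim~\ref{mgen}, $A$ is $(U'\cup U^k_\alpha)$-dense in $J''$, and hence $(U\cup U_\alpha^k)$-dense in $J''$.
\end{proof}

For $Y\s M$, denote $S(Y):=\{\beta<\omega_1\mid Y\cap I_\beta\neq\emptyset\}$.

\begin{claim}\label{mchain} If $Y\s M^n$ and $S(Y)$ is heavy in $J$, then some countable subset of $Y$ is $\omega_1$-dense in $J$.
\end{claim}
\begin{proof} Let $\gamma_0:=0$.
Given $\gamma_j$, choose a countable $A^j\s Y\setminus M_{\gamma_j}$ such that $r[S(A^j)]$ is dense in $J$.
Then choose $\gamma_{j+1}>\gamma_j$ such that $A^j\in\{A_\beta\mid\beta<\gamma_{j+1}\}$.
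By~(b), $A^j$ is $\gamma_j$-dense in $J$.
So Claim~\ref{mpersist} applies with $\gamma:=\sup_{j<\omega}\gamma_j$ and $\mathcal B:=\{A^j\mid j<\omega\}$.
\end{proof}

\begin{claim}\label{mhit} If $A,A'\s M^n$ are countable and $\omega_1$-dense in $J$, then for every $m\ge n$ there are uncountably many $\alpha$ with $\ell(\alpha)=m$ and $p_\alpha\in\cl(A)\cap\cl(A')$.
\end{claim}
\begin{proof} By~(a), every large enough $\alpha$ with $\ell(\alpha)=m$ and $r(\alpha)\in J$ will do.
\end{proof}

\begin{claim}\label{msmall} Suppose that $C\s M$ is closed and $S(C)$ is countable.
Then there are countably many open sets, with closures disjoint from $C$, whose union contains $I_\beta$ for all but countably many $\beta$.
\end{claim}
\begin{proof} For each $n<\omega$, pick $\beta_n$ such that $A_{\beta_n}$ is a topologically dense subset of the second countable space $C\cap M^n$.
Let $\alpha>\beta_n$. If $A_{\beta_n}$ were $\alpha$-dense in some interval, then Claims \ref{mpersist} and \ref{mhit} would make $S(C)$ uncountable.
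So $A_{\beta_n}$ is $\alpha$-thin. As the sets $R(U,J)$ are open, $C\cap M^n$ is $\alpha$-thin as well.

Fix $\alpha$ above all the $\beta_n$ such that $C\s M_\alpha$ and $A_\alpha$ is a dense subset of $C\setminus B$.
Then $C_\alpha=C\setminus B$, and Step~1 produced a set $U_\alpha^0\in\mathcal O_{\alpha+1}$ that contains it.
Since $C\cap B$ is $(\alpha+1)$-thin, every basic interval has a subinterval $J$ for which there is a $U\in\mathcal O_{\alpha+1}$ such that $U\supseteq U_\alpha^0$, $J$ is $U$-clear, and $R(U,J)$ misses $C\cap B$.
For such a pair, $R(U,J)$ misses all of $C$.

Given such a pair $(U,J)$, pick $U^+\in\mathcal O_{\alpha+1}$ with $U\s\Int(U^+)$.
For each $J'$ whose closure lies in $J$, consider the open set
$$R(U,J)\cap O_{J'}\setminus U^+.$$
Its closure is contained in $\cl(R(U,J))\cap(O_J\setminus U)=R(U,J)$, and hence is disjoint from $C$.
By~(b), it contains $I_\beta$ for every $\beta\ge\alpha$ with $r(\beta)\in J'$.
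We have described countably many open sets, and the intervals $J'$ involved have a dense union.
As $r$ is Luzin, we are done.
\end{proof}

\begin{claim} $M$ is normal.
\end{claim}
\begin{proof} Let $F_0,F_1$ be disjoint closed sets. Call an open set \emph{good} iff its closure misses one of them.
For $i<2$, let $\Omega_i$ be the union of all basic intervals in which $S(F_i\cap M^n)$ is heavy for some $n$.
By Lemma~\ref{heavy}, $S(F_i)\setminus r^{-1}[\Omega_i]$ is countable.
By Claims \ref{mchain} and \ref{mhit}, $\Omega_0\cap\Omega_1=\emptyset$.

Let $J$ be a basic interval whose closure is contained in $\Omega_0$ or disjoint from it.
Then, for some $i<2$, the closed set $C:=F_i\cap\pi^{-1}[\cl(\hat J)]$ has a countable $S(C)$.
Intersecting the sets given by Claim~\ref{msmall} with $O_J$, we get countably many good sets that cover $I_\beta$ for all but countably many $\beta\in r^{-1}[J]$.
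These intervals $J$ cover all of $\R$ except for the nowhere dense boundary of $\Omega_0$.
So there is a $\gamma<\omega_1$ such that $M\setminus M_\gamma$ is covered by countably many good sets.
The same is true of $M_\gamma$, because $M$ is regular and $M_\gamma$ is Lindel\"of.
Now appeal to Fact~\ref{shoelace}.
\end{proof}

Suppose that $F$ is a closed set contained in some $M^n$.
If $S(F)$ were uncountable, then Lemma~\ref{heavy} and Claims \ref{mchain} and \ref{mhit} would give a point $p_\alpha\in F$ with $\ell(\alpha)=n+1$.
So $F\s M_\gamma$ for some $\gamma<\omega_1$.
It follows that countably many such sets do not cover $M$, and by Fact~\ref{dowker}, $M$ is a Dowker space.
It also follows that a closed discrete set meets each $M^n$ in a countable set, so $M$ has countable extent.
\end{proof}

\renewcommand{\thesection}{A}
\section{Appendix: Countable extent under PFA}
Here we prove Theorem~\ref{thmc}, using Todorcevic's method of models as side conditions \cite{TodPart}.
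The poset is modeled on the one for the P-ideal dichotomy.
The countable closed discrete sets need not form a P-ideal, so we work with a smaller ideal and use normality to pass to neighborhoods of its members.

\begin{theorem} Suppose that $\pfa$ holds. Then every countably tight Dowker space $X$ has an uncountable closed discrete subspace.
\end{theorem}
\begin{proof} Let $\langle X^n\mid n<\omega\rangle$ be given by Fact~\ref{dowker}.
Let $\mathcal J$ be the $\sigma$-ideal generated by the closed sets that are contained in some $X^n$, so that $X\notin\mathcal J$.
Call $E\s X$ \emph{vertical} iff $E\cap X^n$ is finite for every $n$. Note:
\begin{itemize}
\item A vertical set $E$ is countable, closed and discrete. So, by normality, there is a discrete family $\langle V_e\mid e\in E\rangle$ of open sets with $e\in V_e$;
\item Any countably many vertical sets are almost contained in a single vertical set;
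\item If $Y\notin\mathcal J$, then $\cl(Y)$ contains an infinite vertical set.
\end{itemize}

Fix a large regular cardinal $\theta$, and let $\mathcal N$ be the set of all countable $M\prec H_\theta$ that contain the space and the cover.
For each $M\in\mathcal N$, choose a point $y_M\in X\setminus\bigcup(\mathcal J\cap M)$, a vertical set $E_M$ that almost contains every vertical set in $M$, and a discrete open family $\langle V^M_e\mid e\in E_M\rangle$ with $e\in V_e^M$.

Let $\mathbb P$ consist of all finite $\in$-chains $p\s\mathcal N$ such that $y_N\in M$ whenever $N\in M$ are in $p$.
Let $q\le p$ iff $q\supseteq p$ and, for all $M\in p$ and $N\in(q\setminus p)\cap M$, there is an $e\in E_M$ such that $N$ is the unique member of $q\cap M$ with $y_N\in V^M_e$.
This relation is transitive, because for a fixed $M$ the sets $V^M_e$ are pairwise disjoint.

\begin{claim} $\mathbb P$ is proper.
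\end{claim}
\begin{proof} Let $M^*$ be a countable elementary submodel of a large enough structure, containing all of the above, and let $p\in\mathbb P\cap M^*$.
Put $M:=M^*\cap H_\theta$. Then $p\cup\{M\}\le p$, and we show that $p\cup\{M\}$ is $M^*$-generic.
Let $\mathcal D\in M^*$ be dense, and let $q\in\mathcal D$ extend $p\cup\{M\}$.
List $q\setminus M$ in increasing order as $M=M_0,\dots,M_{k-1}$.

Let $T_k$ be the set of all tuples $\langle y_{N_i}\mid i<k\rangle$ such that some member of $\mathcal D$ is obtained from $q\cap M$ by adding $N_0\in\dots\in N_{k-1}$ on top.
For $i<k$, by downward recursion, let
$$T_i:=\{t\in{}^iX\mid\{y\in X\mid t{}^\smallfrown\langle y\rangle\in T_{i+1}\}\notin\mathcal J\}.$$
All of these sets are in $M$.
Downward induction shows that $t_i:=\langle y_{M_j}\mid j<i\rangle$ is in $T_i$ for every $i\le k$.
Indeed, for $i<k$, the set $\{y\mid t_i{}^\smallfrown\langle y\rangle\in T_{i+1}\}$ belongs to $M_i$ and contains $y_{M_i}$.
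In particular, $\emptyset\in T_0$.

We now choose points $z_0,\dots,z_{k-1}$ in $M$.
Suppose that $t=\langle z_j\mid j<i\rangle\in T_i$ has been chosen, and let $Y:=\{y\mid t{}^\smallfrown\langle y\rangle\in T_{i+1}\}$.
As $Y\in M\setminus\mathcal J$, there is an infinite vertical $E\s\cl(Y)$ in $M$.
All but finitely many $e\in E$ have the property that, for every $j<k$, $e\in E_{M_j}$ and $V_e^{M_j}$ misses the finite set $\{y_N\mid N\in q\}\cup\{z_0,\dots,z_{i-1}\}$.
Fix such an $e$.
By countable tightness and elementarity, $e\in\cl(Y\cap M)$.
So we may pick $z_i\in Y\cap M\cap\bigcap_{j<k}V_e^{M_j}$.

By elementarity, some $q'\in\mathcal D\cap M^*$ witnesses that $\langle z_i\mid i<k\rangle\in T_k$.
Then $q\cup q'$ is a condition. It end-extends $q'$, and it extends $q$ by the choice of the points $z_i$.
\end{proof}

By $\pfa$, there is a filter $G\s\mathbb P$ such that every countable ordinal belongs to a member of the chain $\mathcal C:=\bigcup G$.
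Then $\mathcal C$ has order type $\omega_1$, and $M\mapsto y_M$ is injective on $\mathcal C$, since singletons are in $\mathcal J$.
Let $M\in p\in G$.
The points $y_N$, for $N\in(\mathcal C\cap M)\setminus p$, lie in distinct members of the discrete family $\langle V^M_e\mid e\in E_M\rangle$.
Hence every countable subset of $Z:=\{y_M\mid M\in\mathcal C\}$ is closed in $X$.
By countable tightness, every subset of $Z$ is closed, so $Z$ is an uncountable closed discrete set.
\end{proof}

\end{document}
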